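\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\face}[1]{\langle #1\rangle}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}

\title{Non-negatively curved GKM$_3$ spaces and Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goertsches and Wiemeler determined the rational cohomology of non-negatively curved and of rationally elliptic GKM$_4$ orbifolds. We study the GKM$_3$ case, where new models appear. We prove that a rationally elliptic GKM$_3$ manifold with an invariant almost complex structure has the GKM graph of an iterated bundle of Hermitian symmetric spaces of type $A$, $D$ or $E$. The same holds in non-negative curvature under a condition on the weights which is automatic, for example, if the isotropy groups are connected.

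Without an almost complex structure, we extend the theorem of Goertsches and Wiemeler to GKM$_3$ orbifolds with trivial holonomy and determine when the finite group in their models is trivial. We also prove the sharp bound $2^n$ for the total Betti number of all non-negatively curved GKM$_3$ orbifolds of dimension $2n$.
\end{abstract}

\section{Introduction}

Little is known about the topology of manifolds of non-negative sectional curvature unless they have symmetry. Simply connected non-negatively curved torus manifolds were classified in \cite{Wie15}. For smaller tori, GKM theory \cite{GKM} gives access at least to the cohomology ring.

A closed, connected, orientable orbifold $O$ of dimension $2n$ with an action of a torus $T$ is called GKM$_k$ if its odd rational cohomology vanishes, the fixed point set is finite, and any $k$ or fewer weights at a fixed point are linearly independent. For $k\geq 2$ the fixed points and the invariant two-spheres form a labelled $n$-valent graph, which determines $H^*(O;\Q)$. We call $O$ non-negatively curved if it has an invariant metric of non-negative sectional curvature, and rationally elliptic if its minimal Sullivan model is elliptic.

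Goertsches and Wiemeler showed that a positively curved GKM$_3$ manifold has the real cohomology of a rank one symmetric space \cite{GW15}. In non-negative curvature they needed the GKM$_4$ condition \cite{GW22}. Under this condition they proved that $O$ has the rational cohomology of a quotient of a non-negatively curved torus orbifold by a finite group, and that its total Betti number $b(O)$ is at most $2^n$. For manifolds with an invariant almost complex structure they obtained the cohomology of a generalised Bott manifold. They also proved these results for rationally elliptic $O$.

The GKM$_3$ class is much larger. For instance, it contains all complex Grassmannians; its homogeneous members were determined by Kuroki and Solomadin \cite{KS}. The new phenomenon is holonomy. An edge of the GKM graph can be transported around a two-dimensional face, and in the GKM$_3$ case it may come back as a different edge. If this never happens, we say that $O$ has \emph{trivial holonomy}. Our first result extends and sharpens the main theorem of \cite{GW22}.

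\begin{theorem}\label{thm:A}
Let $O$ be a non-negatively curved or rationally elliptic GKM$_3$ orbifold with trivial holonomy. Then there are a non-negatively curved torus orbifold $\tilde O$ and a finite group $G$ acting isometrically on it such that
\[H^*(O;\Q)\cong H^*(\tilde O/G;\Q).\]
If $O$ is a manifold, so is $\tilde O$. The group $G$ given by the construction is trivial if and only if $O$ is rationally elliptic.
\end{theorem}

Every GKM$_4$ orbifold has trivial holonomy. So does every GKM$_3$ manifold for which no four weights at a fixed point satisfy $\alpha_1\pm\alpha_2\in\Z\alpha_3+\Z\alpha_4$. Unlike the GKM$_4$ condition, this can hold for actions of $T^3$ in any dimension. The last assertion of the theorem removes the finite group from the rationally elliptic case of \cite[Theorem 5.1]{GW22}.

For the Betti number estimate no assumption on the holonomy is needed.

\begin{theorem}\label{thm:B}
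A non-negatively curved or rationally elliptic GKM$_3$ orbifold $O$ of dimension $2n$ satisfies $b(O)\leq 2^n$. If equality holds, then its GKM graph is the vertex-edge graph of the $n$-cube, and $O$ has the rational cohomology of a non-negatively curved torus orbifold.
\end{theorem}

Our main result allows non-trivial holonomy. A \emph{Hermitian Bott tower} is an iterated holomorphic bundle
\[X=X_r\to X_{r-1}\to\dots\to X_0=\{pt\}\]
in which the structure group of each stage reduces to a torus and each fibre is one of
\[
\mathrm{Gr}_k(\C^m),\quad Q_{2m}\ (m\geq2),\quad SO(2m)/U(m),\quad E_6/(Spin(10)\cdot U(1)),\quad E_7/(E_6\cdot U(1)).
\]
Here $Q_{2m}$ is the quadric of complex dimension $2m$. The precise construction is in Section~\ref{sec:model}. Generalised Bott manifolds are the towers whose fibres are projective spaces. We shall use the following condition.
\begin{itemize}
\item[$(*)$] The integer span of any three weights at a fixed point contains at most one further weight at that point.
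\end{itemize}

\begin{theorem}\label{thm:C}
Let $M$ be a GKM$_3$ manifold with an invariant almost complex structure. Assume that
\begin{enumerate}
\item[(a)] $M$ is rationally elliptic, or
\item[(b)] $M$ is non-negatively curved and satisfies $(*)$.
\end{enumerate}
Then there is a Hermitian Bott tower $X$ with a holomorphic $T$-action which has the same signed GKM graph as $M$. In particular, there are ring isomorphisms
\[H_T^*(M;\Q)\cong H_T^*(X;\Q),\qquad H^*(M;\Q)\cong H^*(X;\Q)\]
which preserve the Chern classes.
\end{theorem}

The list of models is optimal: with its natural torus action, every Hermitian Bott tower is GKM$_3$ and satisfies both (a) and (b). The theorem fails for GKM$_2$ manifolds. Since GKM$_4$ implies $(*)$ and excludes all fibres except projective spaces, Theorem~\ref{thm:C} contains \cite[Theorem 1.5]{GW22}. Other cases in which $(*)$ is automatic are the following.

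\begin{cor}\label{cor:D}
Let $M^{2n}$ be a non-negatively curved GKM$_3$ manifold with an invariant almost complex structure. Assume that every isotropy group has an odd number of components, or that the action is effective and $\dim T\geq n-1$. Then $M$ has the rational cohomology of a Hermitian Bott tower. In particular, $M$ is rationally elliptic.
\end{cor}

Both (a) and (b) force all non-trivial holonomy to look like that of the quadric $Q_4$. In case (a) we deduce this from the conormal module of a fixed point in equivariant cohomology, and in case (b) from an analysis of four-valent graphs. We then construct root systems from the edges at one vertex and recover the tower from them.

We have not been able to remove $(*)$ from (b). By part (a), removing it amounts to showing that these manifolds are rationally elliptic, as the Bott conjecture predicts in the simply connected case. We also do not classify GKM$_3$ spaces with non-trivial holonomy and no almost complex structure. Example~\ref{ex:sum} shows that there the curvature information used here and in \cite{GW22} does not imply ellipticity.

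Some related work should be mentioned. Goertsches and Loiudice \cite{GL} characterised the graphs of $\mathbb{H}P^n$ and $\mathrm{Gr}_2(\C^n)$ among GKM$_3$ graphs with a quaternionic structure by restrictions on their two-dimensional faces. The graphs of our fibres also occur in M\"unch's classification of reflective graphs \cite{Mun}. The counting argument for Theorem~\ref{thm:B} is adapted from Mulder's bound for $(0,2)$-graphs \cite{Mul}.

The paper is organised as follows. Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:cover} we treat trivial holonomy and prove Theorem~\ref{thm:B}, and in Section~\ref{sec:ell} we complete the proof of Theorem~\ref{thm:A}. Sections~\ref{sec:J} and~\ref{sec:model} contain the proof of Theorem~\ref{thm:C}, and Section~\ref{sec:ex} gives two examples. Cohomology has rational coefficients.

\section{Preliminaries}\label{sec:prelim}

\subsection{GKM graphs}

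For the following facts see \cite{GZ} and \cite[Section 2]{GW22}. Let $O$ be a GKM$_3$ orbifold with graph $\Gamma$ and vertex set $V$, and put $R=H^*(BT)$. An oriented edge $e$ goes from $i(e)$ to $t(e)$, its reverse is $\bar e$, and $E_v$ is the set of edges starting at $v$. The label $\alpha(e)\in\ft^*_\Z$ is defined up to sign. By the GKM theorem,
\begin{equation}\label{eq:gkm}
H_T^*(O)=H_T^*(\Gamma):=\{a\colon V\to R\mid a(t(e))-a(i(e))\in\alpha(e)R\text{ for all }e\}.
\end{equation}
This is a free $R$-module of rank $|V|=b(O)$, and $H^*(O)=H_T^*(O)/R_+H_T^*(O)$.

There are unique bijections $\nabla_e\colon E_{i(e)}\to E_{t(e)}$ such that $\nabla_ee=\bar e$ and $\alpha(\nabla_ef)$ lies in the span of $\alpha(e)$ and $\alpha(f)$. They form the \emph{connection}, and $\nabla_{\bar e}=\nabla_e^{-1}$. For manifolds, $\alpha(\nabla_ef)\in\pm\alpha(f)+\Z\alpha(e)$. A \emph{face} is a connected $\nabla$-invariant subgraph. Two distinct edges $e,f\in E_v$ lie in a unique two-valent face $\face{e,f}$, called a \emph{$2$-face}. It is an embedded cycle, namely the component through $v$ of the subgraph of edges with labels in the plane spanned by $\alpha(e)$ and $\alpha(f)$.

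We call $\Gamma$ \emph{small} if every $2$-face is a biangle, a triangle or a square, i.e.\ has length $2$, $3$ or $4$. Curvature enters only through the next lemma.

\begin{lemma}[{\cite[Lemma 3.3]{GW22}}]\label{lem:small}
The graph of a non-negatively curved or rationally elliptic GKM$_3$ orbifold is small.
\end{lemma}

Since $H^{odd}(O)=0$, Halperin's theorem says that $O$ is rationally elliptic if and only if $H^*(O)\cong\Q[x_1,\dots,x_m]/(h_1,\dots,h_m)$ for some $m$ and homogeneous polynomials $h_j$, see \cite[Section 32]{FHT}.

\subsection{Strands and coverings}

Let $F$ be a $2$-face of length $m$. We run around it along edges $e_j$, $j\in\Z$, with $e_{j+m}=e_j$, and put $v_j=i(e_j)$. An edge at $v_j$ which does not belong to $F$ is called \emph{normal}.

\begin{definition}
A \emph{strand} over $F$ is a sequence of normal edges $f_j\in E_{v_j}$ with $f_{j+1}=\nabla_{e_j}f_j$. Its \emph{side faces} are the $F_j=\face{e_j,f_j}$. The strand is \emph{closed} if $f_m=f_0$. The holonomy is \emph{trivial} if all strands are closed.
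\end{definition}

The label of $f_m$ lies in the span of $\alpha(f_0)$, $\alpha(e_0)$ and $\alpha(e_{-1})$. For a manifold it lies in $\pm\alpha(f_0)+\Z\alpha(e_0)+\Z\alpha(e_{-1})$. This proves the two criteria stated after Theorem~\ref{thm:A}.

Let $|\Gamma|$ be the complex obtained by attaching a disc to each $2$-face. Given a second graph $\Gamma'$ with connection, a vertex $x$ of $\Gamma'$ and a bijection $\psi\colon E_x\to E_v$, the \emph{transport} of $\psi$ along $e\in E_x$ is $\nabla_{\psi e}\circ\psi\circ\nabla_e^{-1}$.

\begin{lemma}\label{lem:mono}
Assume that $|\Gamma'|$ is simply connected. Let $\mathcal I$ be a non-empty set of such bijections which is closed under transport, and assume that transport around a $2$-face of $\Gamma'$ always returns an element of $\mathcal I$ to itself. Then there is a covering $\Gamma'\to\Gamma$, compatible with the connections, whose restrictions to the sets $E_x$ belong to $\mathcal I$.
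\end{lemma}
\begin{proof}
Fix $\psi\in\mathcal I$. Its transport along a path depends only on the end point of the path, and the resulting bijections define the covering.
\end{proof}

\subsection{Signed graphs}

An invariant almost complex structure on a manifold fixes the signs of the labels. Then $\alpha(\bar e)=-\alpha(e)$ and
\begin{equation}\label{eq:c}
\alpha(\nabla_ef)=\alpha(f)-c(e,f)\alpha(e),\qquad c(e,f)\in\Z .
\end{equation}
We call such a graph \emph{signed}. We have $c(e,e)=2$ and $c(\bar e,\nabla_ef)=c(e,f)$. Geometrically, $c(e,f)$ is the degree of the line bundle corresponding to $f$ over the sphere $e$.

For a $2$-face as above put $\alpha_j=\alpha(e_j)$ and $s_j=c(e_j,\bar e_{j-1})=c(\bar e_j,e_{j+1})$. Then $\alpha_{j-1}+s_j\alpha_j+\alpha_{j+1}=0$, so $\det(\alpha_j,\alpha_{j+1})$ is independent of $j$. This has the following consequences.
\begin{itemize}
\item There are no biangles. Hence the graph has no multiple edges.
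\item For a triangle, $\alpha_0+\alpha_1+\alpha_2=0$ and all $s_j=1$.
\item For a square, $\det(\alpha_2,\alpha_3)=(1-s_0s_1)\det(\alpha_0,\alpha_1)$. Hence $s_0s_1=0$ and $s_{j+2}=-s_j$.
\end{itemize}
Thus in a small signed graph $c(e,f)=c(f,e)=1$ if $\face{e,f}$ is a triangle, and $c(e,f)c(f,e)=0$ if it is a square. A square is \emph{straight} if all $s_j$ vanish. Moreover, if $\sum_{j=-1}^{m-2}\ell_j\alpha_j=0$ for numbers $\ell_j$, then
\begin{equation}\label{eq:length}
\ell_{-1}=\ell_0=\ell_1\ \text{ for a triangle},\qquad \ell_1=\ell_{-1}-s_{-1}\ell_0\ \text{ for a square}.
\end{equation}

The \emph{degrees} of a strand are $k_j=c(e_j,f_j)=c(\bar e_j,f_{j+1})$. They satisfy
\begin{equation}\label{eq:hol}
\alpha(f_j)-\alpha(f_{j+m})=k_j\alpha_j+\dots+k_{j+m-1}\alpha_{j+m-1}.
\end{equation}
In particular, \eqref{eq:length} applies to the degrees of a closed strand.

\begin{lemma}\label{lem:closed}
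A strand over a triangle is closed if $k_j=k_{j+1}$ for some $j$. A strand over a square with $s_0=0$ is closed if $k_j=k_{j+2}$ for some even $j$, or if the $k_j$ with $j$ even take at most two values.
\end{lemma}
\begin{proof}
In the first two cases \eqref{eq:hol} is a multiple of $\alpha_{j-1}$, so $f_{j+m}=f_j$ by $3$-independence. In the last case we may therefore assume that the two values alternate. Then $\alpha(f_{4l})\equiv\alpha(f_0)-l(k_0-k_2)\alpha_0$ modulo $\alpha_1$ for all $l$, which is impossible in a finite graph.
\end{proof}

\section{Coverings of GKM graphs}\label{sec:cover}

In this section no signs are assumed. We write $\Delta^m$ for the simplex and $\Sigma^m=S^{2m}/T^m$. The case distinction in the first lemma follows that of \cite[Lemma 3.4]{GW22}.

\begin{lemma}\label{lem:triples}
Let $\Gamma$ be small with trivial holonomy, and let $e,f,g\in E_v$ be distinct. Then the three $2$-faces they span have lengths $(2,2,2)$, $(3,3,3)$ or $(m,4,4)$. Moreover, $\face{f,g}$ and $\face{\nabla_ef,\nabla_eg}$ have the same length.
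\end{lemma}
\begin{proof}
The pairs consisting of a vertex and three edges at that vertex are the vertices of a three-valent graph, whose edges are given by transport along one of the three edges. As all strands are closed, any two adjacent edges of this graph lie in a unique cycle which maps isomorphically onto a $2$-face. We call these cycles faces. In a component, choose a face $F$ of minimal length $m$. Let $f_j$ be the third edge at $v_j$, let $w_j$ be its end point, and let $F_j$ be the side faces.

If some $F_j$ is a biangle, the component is the graph of $\Sigma^3$. Suppose that $F_0$ is a triangle, so that $w_0=w_1$ and $m\leq3$. If $m=2$, then $F_0$ and $F_1$ both contain $f_0$ and $f_1$, which is impossible. If $m=3$ and $w_2\neq w_0$, then $F_1$ and $F_2$ are squares which both contain $f_2$ and the third edge at $w_0$. These edges meet at $w_2$, so this is impossible as well. Hence the component is the graph of $\Delta^3$.

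Finally, let all $F_j$ be squares. The edges opposite to the $e_j$ run around a single face. Its length divides $m$, and so equals $m$. The $v_j$ and $w_j$ exhaust the component, which is thus covered, together with its faces, by the prism over $F$. In each case the assertions are evident.
\end{proof}

\begin{proposition}\label{prop:model}
Let $O$ be a GKM$_3$ orbifold whose graph $\Gamma$ is small and has trivial holonomy. Then the vertex-edge graph $\Gamma_P$ of a product $P=\prod_i\Delta^{n_i}\times\prod_j\Sigma^{m_j}$ is a normal covering of $\Gamma$ which maps $2$-faces isomorphically onto $2$-faces. Let $G$ be its deck group.

There is a non-negatively curved, rationally elliptic torus orbifold $\tilde O$ over $P$, with commuting isometric actions of $T$ and $G$, such that $H_T^*(\tilde O)=H_T^*(\Gamma_P)$ and $H^*(O)\cong H^*(\tilde O/G)$. If $O$ is a manifold, so is $\tilde O$.
\end{proposition}
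\begin{proof}
By Lemma~\ref{lem:triples}, $E_v$ splits into classes such that edges of different classes span squares, while within a class all pairs span triangles or all span biangles. This determines $P$. The bijections which preserve the lengths of $2$-faces are closed under transport. In both graphs, transport around a $2$-face fixes the normal edges, and it exchanges the two edges of the face exactly if the face is a triangle. The complex $|\Gamma_P|$ is the $2$-skeleton of a ball, so Lemma~\ref{lem:mono} gives a covering. It extends to the universal covering $|\Gamma_P|\to|\Gamma|$ and is therefore normal.

Next we extend the pulled back labels, in the spirit of \cite{Kur,GS}. For a vertex $x$ of $\Gamma_P$ let $\Lambda_x$ be the external direct sum of the lines $\Q\alpha(e)$, $e\in E_x$, and let $\phi_x\colon\Lambda_x\to\ft^*_\Q$ be the sum map. There is a unique isomorphism $\Lambda_{t(e)}\to\Lambda_{i(e)}$ which commutes with the sum maps and sends the summand of each $\nabla_ef$ into the sum of the summands of $e$ and $f$.

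Since strands are closed, the composition around a $2$-face sends the summand of any edge $f$ into the sum of the summands of $f$ and of the two edges of the face. The sum map is injective there, so the composition is the identity. Thus all $\Lambda_x$ are identified with one space $\Lambda$, with a map $\phi\colon\Lambda\to\ft^*_\Q$. We get labels $\beta(e)\in\Lambda/\pm1$ with $\phi\circ\beta=\alpha$ which form a basis at each vertex. The group $G$ acts linearly on $\Lambda$, with $\beta(ge)=g\beta(e)$ and $\phi\circ g=\phi$.

The rest is the construction of \cite[Section 5]{GW22}, which we recall. Let $\hat T$ be the torus whose character lattice is spanned by the $\beta(e)$. Then $\phi$ defines a homomorphism $T\to\hat T^G$. The labels of the edges of a facet $D$ span a hyperplane in $\Lambda$; let $\lambda(D)$ be a primitive cocharacter annihilating it. The product of round spheres
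\[Z=\prod_i S^{2n_i+1}\times\prod_j S^{2m_j}\]
has one complex coordinate for each facet and one real coordinate for each $\Sigma^{m_j}$. The kernel $K$ of $\lambda\colon\prod_DS^1\to\hat T$ acts almost freely on $Z$. Hence $\tilde O=Z/K$ is a non-negatively curved, rationally elliptic torus orbifold, with graph $\Gamma_P$ and labels proportional to $\beta$. If $O$ is a manifold, the labels at each vertex form a basis of the character lattice, so $K$ acts freely.

For $g\in G$ we have $g\lambda(D)=\pm\lambda(gD)$. Let $g$ permute the complex coordinates as it permutes the facets, with a conjugation where the sign is negative. Let it permute the real coordinates, with signs, according to its action on the vertices of the $\Sigma^{m_j}$. This isometric action descends to $\tilde O$, commutes with $T$, and induces the deck action on the fixed points. By \eqref{eq:gkm}, $H_T^*(\tilde O)^G=H_T^*(O)$. Dividing by $R_+$ gives $H^*(\tilde O)^G=H^*(O)$.
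\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix a base vertex and let $V_k$ be the set of vertices at distance $k$ from it. Call an edge descending if it leads from some $V_k$ to $V_{k-1}$. Let $e$ be descending, from $u\in V_k$ to $u'$, and let $f$ be descending at $u'$. The face $\face{\bar e,f}$ contains $u$ and $t(f)\in V_{k-2}$, so it is a square. Hence $\nabla_{\bar e}f$ is descending and different from $e$.

By induction, each vertex of $V_k$ has at least $k$ descending edges. Counting the edges between $V_{k-1}$ and $V_k$ gives
\[k|V_k|\leq(n-k+1)|V_{k-1}|.\]
So $|V_k|\leq\binom nk$ and $b(O)\leq2^n$.

Suppose that equality holds. Then, for every base vertex, each vertex of $V_k$ has exactly $k$ edges to $V_{k-1}$ and $n-k$ edges to $V_{k+1}$. Thus all $2$-faces are squares, and two vertices at distance two have exactly two common neighbours.

Let $f$ be normal to a square $F$ at $v_0$, and take $t(f)$ as base vertex. Then $v_1,v_3\in V_2$ and $v_2\in V_3$. By the first paragraph, the two transports of $f$ to $v_2$ are descending. Only one of the three descending edges at $v_2$ is normal to $F$, so the two transports agree. Hence the holonomy is trivial. In Proposition~\ref{prop:model}, $P$ is then the cube, and $G$ is trivial by the number of vertices.
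\end{proof}

\section{Rationally elliptic GKM orbifolds}\label{sec:ell}

Let $O$ be a GKM$_3$ orbifold and $v$ a vertex. Put $A=H_T^*(O)$, let $\fa$ be the kernel of the evaluation $A\to R$ at $v$, and consider the $R$-module $N=\fa/\fa^2$.

Let $\fp\subset R$ be a prime of height at most two. At most two edges at $v$ have their label in $\fp$. They span a face $F_\fp$, which is a vertex, an edge or a $2$-face. By \eqref{eq:gkm}, $A_\fp$ is a product over the components of the subgraph of edges with label in $\fp$, and the component of $v$ is $F_\fp$. Therefore \emph{$N_\fp$ is the localisation of the corresponding module for $F_\fp$}.

The next lemma is a depth argument in the spirit of Grothendieck's purity theorem for complete intersections \cite[Expos\'e X]{SGA2}.

\begin{lemma}\label{lem:depth}
Let $O$ be rationally elliptic. Then all associated primes of $N$ have height at most one. Let $N'$ be a finitely generated $R$-module with the same property. A homomorphism $\theta\colon N\to N'$ is bijective if it is injective at all primes of height at most one and surjective at all primes of height at most two.
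\end{lemma}
\begin{proof}
As $A$ is free over $R$, a presentation of $H^*(O)$ with $m$ generators and $m$ relations lifts to a presentation $A=R[x_1,\dots,x_m]/(\tilde h_1,\dots,\tilde h_m)$. We may assume $x_j\in\fa$. Then $N$ is the cokernel of a map $R^m\to R^m$. This map is injective because $N_{(0)}=0$. So $N$ has projective dimension at most one, and $\operatorname{depth}N_\fp\geq\operatorname{ht}\fp-1$ for every prime $\fp$. This gives the first claim and the injectivity of $\theta$.

Suppose that $\fp$ is a minimal prime in the support of $\operatorname{coker}\theta$, with residue field $\kappa$. It has height at least three, so $\operatorname{Hom}(\kappa,N'_\fp)=0$ and $\operatorname{Ext}^1(\kappa,N_\fp)=0$. Hence $\operatorname{Hom}(\kappa,\operatorname{coker}\theta_\fp)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:small} and Proposition~\ref{prop:model}, it remains to show that $G$ is trivial if $O$ is rationally elliptic. Let $\tilde A=H_T^*(\tilde O)\supset A$, and define $\tilde\fa$ and $\tilde N$ at a vertex above $v$. Edges and $2$-faces of $\Gamma_P$ map isomorphically to those of $\Gamma$, so $N\to\tilde N$ is bijective at all primes of height at most two. By Lemma~\ref{lem:depth} it is bijective. Thus $\tilde\fa=\fa+\tilde\fa^2$, and induction on the degree gives $\tilde A=A$. Comparing ranks, we get $|G|=1$.
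\end{proof}

\section{GKM manifolds with invariant almost complex structures}\label{sec:J}

From now on all graphs are signed, GKM$_3$ and small. For $e,f\in E_v$ write $e\sim f$ if $\face{e,f}$ is a triangle. The classes of the equivalence relation generated by $\sim$ are called \emph{blocks}.

\begin{definition}
A strand is \emph{octahedral} if it lies over a triangle and its side faces are alternately triangles and straight squares. A graph is \emph{tame} if every strand is closed or octahedral.
\end{definition}

The name comes from the graph of $Q_4=\mathrm{Gr}_2(\C^4)$, which is the octahedron. We show that both hypotheses of Theorem~\ref{thm:C} imply tameness, and then study tame graphs.

\subsection{The rationally elliptic case}

\begin{proposition}\label{prop:ell}
The graph of a rationally elliptic GKM$_3$ manifold $M$ with an invariant almost complex structure is tame.
\end{proposition}
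\begin{proof}
For an edge $e$ define the functional $[e]=[\bar e]$ on $H^2_T(M)$ by
\[a(t(e))-a(i(e))=[e](a)\,\alpha(e).\]
By \eqref{eq:length}, we have $[\nabla_ef]=[f]=[e]$ if $e\sim f$, and
\begin{equation}\label{eq:class}
[\nabla_ef]=[f]-c(f,e)[e]\qquad\text{if $\face{e,f}$ is a square.}
\end{equation}

\emph{Step 1: the functionals of the different blocks at a vertex $v$ are linearly independent.} Let $N'\subset\bigoplus_{e\in E_v}R/(\alpha(e))$ consist of the tuples $(g_e)$ with $g_e\equiv g_f$ modulo $(\alpha(e),\alpha(f))$ whenever $e\sim f$. Define
\[\theta\colon N\to N',\qquad \theta(a)_e=a(t(e))/\alpha(e).\]
It takes values in $N'$ because the third edge of a triangle $\face{e,f}$ has label $\pm(\alpha(f)-\alpha(e))$.

We check the hypotheses of Lemma~\ref{lem:depth} on the faces $F_\fp$. For a vertex both modules vanish. For an edge $e$, $\theta$ identifies $N$ with $R/(\alpha(e))$. For a triangle $\face{e,f}$, the classes with values
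\[(0,\alpha(e),\alpha(f))\quad\text{and}\quad(0,\alpha(e)(\alpha(f)-\alpha(e)),0)\]
at $v,t(e),t(f)$ map to the generators $(1,1)$ and $(\alpha(f),0)$ of $N'$. For a square, the labels of the two edges not containing $v$ span the plane of the square. So a class of degree two can take arbitrary multiples of $\alpha(e)$ and $\alpha(f)$ as its values at $t(e)$ and $t(f)$, and $\theta$ is onto.

Hence $\theta$ is bijective. In particular, every function $E_v\to\Q$ which is constant on blocks has the form $e\mapsto[e](a)$.

\emph{Step 2: consequences for blocks.} We apply Step 1 at $t(e)$ to \eqref{eq:class}. If $e,f$ lie in one block and span a square, then $[\nabla_ef]$ is a multiple of $[\bar e]$. So $c(f,e)=0$, and by symmetry the square is straight. If $f,g$ lie in a block not containing $e$, then $[\nabla_ef]$, $[\nabla_eg]$ and $[\bar e]$ are dependent. So $[\nabla_ef]=[\nabla_eg]$ and $c(f,e)=c(g,e)$. It follows that $\nabla$ maps blocks to blocks.

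\emph{Step 3: strands.} Consider a strand over a triangle. If $f_0$ is not in the block of $e_0$, then $k_{-1}=k_0$. Otherwise each side face is a triangle or a straight square, and has degree $1$ or $0$ accordingly. By Lemma~\ref{lem:closed}, the strand is closed or octahedral.

Now consider a strand over a square with $s_0=0$. At $v_1$ put $p=\bar e_0$, $q=e_1$ and $g=f_1$. Then $c(p,q)=0$, $k_0=c(p,g)$ and $k_2=c(\nabla_qp,\nabla_qg)$. We show that Lemma~\ref{lem:closed} applies in each case.
\begin{itemize}
\item If $[g]=[p]$, then $f_j$ is in the block of $e_j$ for all even $j$, so these $k_j$ lie in $\{0,1\}$.
\item Let $[g]=[q]\neq[p]$. If $s_1=0$, a shift of the index reduces this to the first case. Otherwise $c(g,p)=c(f_2,e_2)=s_1\neq0$, so $k_0=k_2=0$.
\item If $[p]=[q]\neq[g]$, then $k_0=k_1=k_2$.
\item Let $[p],[q],[g]$ be distinct. Transport $p$ to the opposite vertex of the square $\face{q,g}$ in both ways. By \eqref{eq:class}, the resulting functionals are
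\[[p]-k_2\bigl([g]-c(g,q)[q]\bigr)\quad\text{and}\quad[p]-k_0[g]-l\bigl([q]-c(q,g)[g]\bigr)\]
for some $l\in\Z$. They are congruent modulo the functionals of the two edges of that square, hence equal by Step 1. Thus $l=-k_2c(g,q)$ and $k_2=k_0-l\,c(q,g)=k_0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Four-valent graphs}

\begin{proposition}\label{prop:four}
Every four-valent small signed GKM$_3$ graph is tame. Consequently, every small signed GKM$_3$ graph satisfying $(*)$ is tame.
\end{proposition}

The second statement follows from the first. Indeed, given a strand, let $L$ be the integer span of $\alpha(e_{-1})$, $\alpha(e_0)$ and $\alpha(f_0)$. By \eqref{eq:c}, the edges with label in $L$ form a $\nabla$-invariant subgraph. Its component through $v_0$ contains the strand and its side faces, and has valence three or four by $(*)$. In valence three all strands are closed.

So let $\Gamma$ be four-valent. Transport around a $2$-face either fixes its two normal edges or exchanges them. We call the face \emph{trivial} or \emph{non-trivial} accordingly. If there is a non-trivial face, then all labels lie in a three-dimensional space, and we assume this from now on. A $2$-face is a \emph{wall} if its two normal labels lie on opposite sides of its plane. By \eqref{eq:c} this does not depend on the vertex. The normal labels of a non-trivial face are congruent modulo its plane, so walls are trivial.

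Let $F$ be non-trivial, with edges $e,b$ and normal edges $f,g$ at some vertex. Then
\begin{equation}\label{eq:lambda}
\alpha(f)-\alpha(g)\equiv\lambda\,\alpha(b)\pmod{\alpha(e)},\qquad\lambda\neq0.
\end{equation}
Hence $\face{e,f}$ is a wall if and only if $\lambda>0$, and it can be non-trivial only if $\lambda=-1$. Exchanging $f$ and $g$ changes the sign of $\lambda$. So, for the strand over $F$, \emph{exactly one of $F_j$ and $F_{j+m}$ is a wall}.

We now write edges and faces by listing their vertices. Let $a=vv_a$ and $b=vv_b$ be the edges of $F$ at $v$, and let $f=vw$ be normal. Put
\[\nabla_af=v_aw_a,\qquad F_a=\face{a,f},\qquad K_a=\face{\nabla_ab,\nabla_af},\]
and define $w_b$, $F_b$, $K_b$ symmetrically. Thus $K_a,F_a,F_b,K_b$ are consecutive side faces. If $F$ is a square, let $z$ be the vertex opposite to $v$.

\begin{lemma}\label{lem:two}
If $F$ is non-trivial and $F_a,F_b$ are trivial, then $F,F_a,F_b$ are squares. Moreover, $K_a=v_azw_a$ and $K_b=v_bzw_b$ are triangles, and $w_a\neq w_b$.
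\end{lemma}
\begin{proof}
Let $H=\face{\nabla_fa,\nabla_fb}$. Non-triviality of $F$ means that $K_a\neq K_b$ if $F$ is a triangle, and that $K_a,K_b$ contain different normal edges at $z$ if $F$ is a square. Likewise, triviality of $F_a$ means that $K_a=H$ if $F_a$ is a triangle, and that $K_a,H$ contain the same edge at $w_a$ normal to $F_a$ if $F_a$ is a square. The same holds for $F_b$.

If $F_a$ and $F_b$ are triangles, then $K_a=H=K_b$. So $F$ is a square and $H$ contains both of its edges at $z$. This gives $H=F$, which is absurd.

Suppose that $F_a$ is a triangle and $F_b$ is a square. Then $H=K_a$ contains the path $uv_aww_b$, where $u=t(\nabla_ab)\in\{v_b,z\}$. As $v_bw_b$ is normal to $F$, we have $u\neq w_b$. So $H$ is a square, and its edge $w_bu$ is normal to $F_b$ and lies in $K_b$. Hence $u\neq v_b$. Therefore $u=z$, and $K_a,K_b$ share the edge $zw_b$, a contradiction.

Thus $F_a$ and $F_b$ are squares. Then $w_a\neq w_b$, and $H$ contains a path $xw_aww_by$, where $w_ax$ lies in $K_a$, $w_by$ lies in $K_b$, $x\neq v_a$ and $y\neq v_b$. There are four cases.

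If $F$ and $H$ are triangles, then $x=w_b$ and $K_a=v_bv_aw_aw_b=K_b$, a contradiction.

If $F$ is a triangle and $H$ is a square, then $x=y$, and $K_a=v_bv_aw_ax$ and $K_b=v_av_bw_bx$ are squares. The neighbours of $x$ are $v_a,v_b,w_a,w_b$, and $x\neq v$ because $K_b\neq F$. So the face through the path $vv_ax$ is a square $vv_axu$ with $u\in\{v_b,w_a,w_b\}$. If $u=v_b$, this face is $F$, and if $u=w_b$, it is $K_b$. Both are impossible, so $w_a$ is adjacent to $v$. By symmetry so is $w_b$. Then $v$ has the five neighbours $v_a,v_b,w,w_a,w_b$, a contradiction.

If $F$ is a square and $H$ is a triangle, then $K_a=w_bw_av_az$ and $K_b=w_aw_bv_bz$ are squares. This is the previous configuration with $(v,v_a,v_b,x)$ replaced by $(w,w_a,w_b,z)$, and so it is impossible too.

Hence $F$ and $H$ are squares and $x=y$. If $x\neq z$, then $K_a$ and $K_b$ share the edge $zx$. So $x=z$, as claimed.
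\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
First let $F$ be a non-trivial triangle. By Lemma~\ref{lem:two}, no two consecutive side faces are trivial. As exactly one of $F_j,F_{j+3}$ is a wall, the side faces are alternately walls and non-trivial faces. Say the walls have odd index. By \eqref{eq:hol}, the number $\lambda$ in \eqref{eq:lambda} for $F_j$ is $k_{j+1}-k_{j+2}$. It equals $-1$ for even $j$, and hence $1$ for odd $j$. Therefore:
\begin{enumerate}
\item[(i)] The three non-trivial side faces have the same degree $k$, and the three walls have degree $k-1$.
\end{enumerate}
At a vertex of $F$ we may thus name the edges $a,b$ and the normal edges $f,g$ so that $\alpha(f)-\alpha(g)=\alpha(b)-\alpha(a)$. The only walls there are $\face{a,f}$ and $\face{b,g}$. Hence:
\begin{enumerate}
\item[(ii)] No edge at a vertex of a non-trivial triangle lies in two walls.
\end{enumerate}

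Now suppose that $F$ is a non-trivial square. Exactly one of $F_j,F_{j+4}$ is a wall, so the walls cannot alternate and there are two consecutive walls $F_a,F_b$. We are in the situation of Lemma~\ref{lem:two}. The edge $vw$ lies in two walls, so by (ii) neither $v$ nor $w$ lies on a non-trivial triangle. The triangles $K_a$ and $K_b$ are non-trivial, since Lemma~\ref{lem:two} would otherwise apply to the pair $K_a,F_a$ or $F_b,K_b$. We have shown:
\begin{enumerate}
\item[(iii)] A non-trivial square has opposite vertices $v,z$ with the following properties. The vertex $v$ lies on no non-trivial triangle. At $z$ there are two non-trivial triangles, spanned by complementary pairs of edges, each of which contains an edge of the square.
\end{enumerate}
By symmetry we may assume $c(zv_a,zv_b)=0$. Then $F$ is a non-trivial side face of $K_a$ of degree zero. By (i), the non-trivial side face $F'$ of $K_a$ along $v_aw_a$ has degree zero, so it is a square. Let $v',z'$ be its vertices from (iii). As $v'$ does not lie on $K_a$, we have $z'\in\{v_a,w_a\}$. The faces along $v_aw_a$ are $K_a$, $F'$ and $F_a$, so $K_a$ is one of the two triangles at $z'$. The other one then contains $v_av$ or $w_aw$. This is impossible, since $v$ and $w$ lie on no non-trivial triangle.

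So all squares are trivial, and $k=1$ in (i). Let $\face{a,b}$ be a non-trivial triangle, and let $\face{b,f}$ be a wall among its side faces. Then $c(b,f)=0$, and $\face{a,f}$ is a non-trivial triangle. Applying (i) to the latter gives $c(f,b)=0$. Hence the wall is a straight square and the strand is octahedral.
\end{proof}

\subsection{Tame graphs}

In this subsection $\Gamma$ is tame. The first lemma shows that the numbers $c(e,f)$ at one vertex determine those at all others.

\begin{lemma}\label{lem:rules}
Let $e,f,g\in E_v$.
\begin{enumerate}
\item A square spanned by two edges of one block is straight.
\item If $g$ is not in the block $C$, then $c(C,g):=c(e,g)$ is independent of $e\in C$.
\item We have
\[c(\nabla_ef,\nabla_eg)=\begin{cases}c(f,g)&\text{if $e$ and $f$ lie in the same block,}\\ c(f,g)-c(f,e)c(e,g)&\text{otherwise.}\end{cases}\]
\item The map $\nabla_e$ sends blocks to blocks and preserves $c$ on each block.
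\end{enumerate}
\end{lemma}
\begin{proof}
Let $e\sim f$. If $g$ spans squares with both $e$ and $f$, then its strand over $\face{e,f}$ is closed, so $c(e,g)=c(f,g)$. This proves (2).

Next let $f\sim e\sim g$, and let $\face{f,g}$ be a square. If the strands of $g$ over $\face{e,f}$ and of $f$ over $\face{e,g}$ were both closed, we would get $c(f,g)=c(g,f)=1$. So one of them is octahedral, and $\face{f,g}$ is straight. Applying this and the first paragraph along a shortest chain $f\sim\dots\sim g$ gives (1).

For (3), let $e,f,g$ be distinct and consider the strand of $g$ over $\face{e,f}$ with $e_0=e$. Then
\[k_{-1}=c(f,g),\quad k_0=c(e,g),\quad k_1=c(\nabla_ef,\nabla_eg),\quad s_{-1}=c(f,e).\]
Over a triangle, $k_1=k_{-1}$ for closed as well as for octahedral strands. Over a square the claim follows from \eqref{eq:length} and (1). If two of $e,f,g$ coincide, it follows from (1) and the rules in Section~\ref{sec:prelim}.

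Finally, if $f,g$ lie in a block not containing $e$, then $c(f,e)c(e,g)=c(g,e)c(e,g)=0$. So (3) shows that $\nabla_e$ preserves $c$, and hence $\sim$, on each block. The same holds for its inverse, which gives (4).
\end{proof}

The next lemma is the analogue of the triangularity of characteristic matrices in \cite{CMS}.

\begin{lemma}\label{lem:order}
The blocks at a vertex can be numbered $C_1,\dots,C_r$ so that $c(C_j,f)=0$ whenever $f\in C_i$ and $i<j$.
\end{lemma}
\begin{proof}
For distinct blocks write $C\to D$ if $c(C,f)\neq0$ for some $f\in D$. We must show that there is no directed cycle. Choose a cycle $C_1\to\dots\to C_m\to C_1$ of minimal length among all vertices. Since $c(e,f)c(f,e)=0$ for edges in different blocks, we have $m\geq3$. By minimality, $C_1\not\to C_3$ and $C_j\not\to C_2$ for $j\geq3$.

Choose $e\in C_2$ with $c(C_1,e)\neq0$ and $g\in C_3$ with $c(e,g)\neq0$. By Lemma~\ref{lem:rules},
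\[c(\nabla_eC_1,\nabla_eg)=-c(C_1,e)c(e,g)\neq0,\]
while the arrows starting at $C_3,\dots,C_m$ are preserved by $\nabla_e$. This gives a shorter cycle at $t(e)$, a contradiction.
\end{proof}

Fix a vertex $v$. To $f\in E_v$ we associate the vector
\[\hat f=\bigl(\alpha(f),(c(g,f))_{g\in E_v}\bigr)\in\ft^*_\Z\oplus\Z^{E_v}.\]

\begin{lemma}\label{lem:quad}
Let $b\sim a\sim f$ be distinct edges of a block $C$ with $b\not\sim f$. Then there is $h\in C$ with $\hat h=\hat b+\hat f-\hat a$.
\end{lemma}
\begin{proof}
Consider the strand of $f=f_0$ over $\face{a,b}$, with $e_0=a$ and $\bar e_2=b$. Its degrees are $k_0,k_1,k_2,k_3=1,0,1,0$. Put $h=f_3$. Then $h\sim b$, $h\not\sim a$ and, by \eqref{eq:hol},
\[\alpha(h)=\alpha(b)+\alpha(f)-\alpha(a).\]
Exchanging the roles of $b$ and $f$ gives an edge with the same label, so $h\sim f$ as well. Thus $a,b,h,f$ is a cycle without diagonals for the relation $\sim$, and any three of its members determine the fourth in this way. It remains to show that, for all $g\in E_v$,
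\begin{equation}\label{eq:quad}
c(g,h)+c(g,a)=c(g,b)+c(g,f).
\end{equation}
This is immediate if $g\in\{a,b,h,f\}$.

If $g\notin C$, its strand $(g_j)$ over $\face{a,b}$ is closed. Lemma~\ref{lem:rules}(3) gives
\[c(g,h)=c(g,f)-c(g_0,e_0)-c(g_2,e_2)\quad\text{and}\quad c(g_2,e_2)=-c(g,b),\]
which proves \eqref{eq:quad}.

Let $g$ be any other edge in $C$. If $c(g,a)=c(g,b)$, then its strand over $\face{a,b}$ is closed. By Lemma~\ref{lem:rules}(4) we get $c(g,h)=c(g,f)$, and \eqref{eq:quad} holds. The same argument applies to any two neighbours in the cycle. So we may assume that $c(g,\cdot)$ alternates along the cycle, say $g\sim b$, $g\sim f$, $g\not\sim a$ and $g\not\sim h$. The first paragraph, applied to $a\sim b\sim g$ and to $h\sim f\sim g$, shows that both vectors $\alpha(g)\pm(\alpha(a)-\alpha(b))$ are labels at $v$. Together with $\alpha(g)$ they contradict $3$-independence.
\end{proof}

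\begin{proposition}\label{prop:root}
Let $C$ be a block and $Q$ the group generated by the $\hat f$, $f\in C$. With the form $(\hat f,\hat g)=c(f,g)$, the group $Q$ is the root lattice of an irreducible simply laced root system $\Phi$. There is $\varpi\in Q\otimes\Q$ with $(\varpi,\Phi)\subset\{0,\pm1\}$ and
\[\{\hat f\mid f\in C\}=\{\beta\in\Phi\mid(\varpi,\beta)=1\}.\]
\end{proposition}
\begin{proof}
The form is well defined, because $c$ is symmetric on $C$ and $c(f,g)$ is a coordinate of $\hat g$. Put
\[\Phi_1=\{\hat f\mid f\in C\},\qquad\Phi_0=\{\hat a-\hat b\mid a,b\in C,\ a\sim b\},\qquad\Phi=\Phi_1\cup\Phi_0\cup(-\Phi_1).\]
Every $\beta\in\Phi$ has $(\beta,\beta)=2$ and defines an isometry $\sigma_\beta(x)=x-(x,\beta)\beta$.

For $\beta\in\Phi_0$, Lemma~\ref{lem:quad} shows that $\sigma_\beta$ permutes $\Phi_1$, and hence also $\Phi_0$. For $\gamma\in\Phi_1$ we have $\sigma_\gamma\Phi_1\subset\Phi$. If $\beta\in\Phi_0$, then $(\beta,\gamma)\in\{0,\pm1\}$, so $\sigma_\gamma\beta$ equals $\beta$ or $\pm\sigma_\beta\gamma$. Thus all these reflections preserve the finite spanning set $\Phi$, and they generate a finite group.

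Choose a positive definite inner product $B$ invariant under this group. Then $(x,\beta)=2B(x,\beta)/B(\beta,\beta)$. By symmetry, $B(\hat f,\hat f)=B(\hat g,\hat g)$ for $f\sim g$, and hence for all $f,g\in C$. So our form is a positive multiple of $B$, and $\Phi$ is a simply laced root system. It is irreducible because $C$ is a single block.

The vector $\rho=\sum_{f\in C}\hat f$ is fixed by all $\sigma_\beta$ with $\beta\in\Phi_0$. So it is orthogonal to $\Phi_0$, and $(\rho,\cdot)$ is constant on $\Phi_1$. This constant is at least two, and we take for $\varpi$ the appropriate multiple of $\rho$.
\end{proof}

\section{A model}\label{sec:model}

Let $\Phi$, $Q$ and $\varpi$ be as in Proposition~\ref{prop:root}, so that $\varpi$ is a minuscule weight. Let $U$ be the simply connected compact group with root system $\Phi$, and let $W$ be its irreducible representation with extremal weight $-\varpi$. Let $Y\subset\mathbb P(W)$ be the orbit of the weight line $o$ of $-\varpi$. The spaces $Y$ are exactly the Hermitian symmetric spaces listed in the introduction.

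The tangent weights at $o$ are the roots $\beta$ with $(\varpi,\beta)=1$. The corresponding invariant spheres are lines in $\mathbb P(W)$, and transport along $\beta$ is the reflection $\sigma_\beta$. Hence $c(\beta,\gamma)=(\beta,\gamma)$.

After twisting by $\varpi$, all weights of $W$ lie in $Q$. So the torus $T_Y$ with character lattice $Q$ acts on $W$, fixing $o$ pointwise. Let $S\subset W$ be the set of unit vectors over $Y$. It is homogeneous under $U\times S^1$. We give it a normal homogeneous metric, which is non-negatively curved and invariant under $T_Y\times S^1$.

\begin{definition}
Let $Y_1,\dots,Y_r$ be such spaces, and let $\gamma_{ij}\colon S^1\to T_{Y_j}$, $i<j$, be homomorphisms. The associated \emph{Hermitian Bott tower} is $X=(S_1\times\dots\times S_r)/(S^1)^r$, where
\[(z\cdot s)_j=z_j\,\gamma_{1j}(z_1)\cdots\gamma_{j-1,j}(z_{j-1})\,s_j .\]
\end{definition}

This action is free, so $X$ is non-negatively curved by O'Neill's formula. Forgetting the last factors exhibits $X$ as an iterated holomorphic bundle with fibres $Y_j$, each stage of which embeds into the projectivisation of a sum of line bundles. Hence $X$ is a simply connected, rationally elliptic projective manifold with $H^{odd}(X)=0$. The torus $\hat T=\prod_jT_{Y_j}$ acts on it holomorphically and isometrically. We denote the weights of this action by $\hat\alpha$.

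\begin{lemma}\label{lem:tower}
The $\hat T$-action on $X$ is GKM$_3$ and satisfies $(*)$. Its graph $\Gamma_X$ is tame, and $|\Gamma_X|$ is simply connected. At $x_0=(o_1,\dots,o_r)$ the weights are the tangent weights of the $Y_j$ at $o_j$. For such weights $\beta\in Q_i$ and $\beta'\in Q_j$ we have
\[c(\beta,\beta')=\begin{cases}\langle\beta',\gamma_{ij}\rangle&i<j,\\ (\beta,\beta')&i=j,\\ 0&i>j.\end{cases}\]
\end{lemma}
\begin{proof}
The fixed points correspond to tuples of fixed points of the $Y_j$. Each weight at such a point is the sum of a tangent weight of some $Y_j$ and an element of $Q_1\oplus\dots\oplus Q_{j-1}$. A linear relation among the weights therefore gives a relation among tangent weights of $Y_j$, for the largest $j$ involved.

In a simply laced root system of rank two, at most two roots have degree one with respect to a grading with values in $\{0,\pm1\}$. In rank three there are at most four, as one checks for $A_3$, $A_2\times A_1$ and $A_1^3$. The first fact shows that the action is GKM$_3$ and that any four dependent weights belong to the same $Y_j$. The second then gives $(*)$. Tameness follows from Proposition~\ref{prop:ell}.

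The sphere of $\beta$ is $S^3/S^1$, where $S^3\subset S_i$ lies over a line. Its normal bundle in the direction of $Y_j$, $j\neq i$, is $S^3\times_{S^1}T_{o_j}Y_j$. Here the circle acts on $T_{o_j}Y_j$ through $\gamma_{ij}$ if $i<j$, and trivially if $i>j$. This gives the formula for $c$.

Finally, choose an invariant K\"ahler form and a generic component of the moment map. This function has a unique local maximum on each connected invariant complex submanifold \cite{Ati}, in particular on each $2$-face. Consider a highest vertex of a closed edge path. Either the path backtracks there, or it uses two descending edges, which we replace by the rest of the $2$-face they span. All new vertices are lower. Repeating this contracts the path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:small} and Propositions~\ref{prop:ell} and~\ref{prop:four}, the graph $\Gamma$ of $M$ is tame. Number the blocks at a vertex $v$ as in Lemma~\ref{lem:order}, and let $Q_j$ and $Y_j$ be given by Proposition~\ref{prop:root} for $C_j$.

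By the definition of $\hat f$, the assignment $\hat f\mapsto c(C_i,f)$ extends to a homomorphism $Q_j\to\Z$ for $i<j$. This is a cocharacter $\gamma_{ij}$ of $T_{Y_j}$. Let $X$ be the resulting tower. In the same way, $\hat f\mapsto\alpha(f)$ defines a homomorphism $p\colon\bigoplus_jQ_j\to\ft^*_\Z$, and thus a homomorphism $T\to\hat T$.

Let $\mathcal I$ be the set of bijections $\psi\colon E_x\to E_u$, with $x$ a vertex of $\Gamma_X$ and $u$ a vertex of $\Gamma$, which preserve $c$ and satisfy $\alpha\circ\psi=p\circ\hat\alpha$. By Lemma~\ref{lem:tower}, it contains a bijection $E_{x_0}\to E_v$. It is closed under transport, by \eqref{eq:c} and by Lemma~\ref{lem:rules}(3) applied to both graphs.

The length of a $2$-face is determined by $c$. So transport around a $2$-face of $\Gamma_X$ leads back to the same pair $(x,u)$. It leads back to the same $\psi$, because the labels at $u$ are distinct. Lemma~\ref{lem:mono} now gives a covering $\pi\colon\Gamma_X\to\Gamma$ with $\alpha\circ\pi=p\circ\hat\alpha$.

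Choose $\xi\in\ft$ on which no label of $\Gamma$ vanishes. The corresponding component of the moment map of $X$ has a unique local minimum. So there is exactly one vertex of $\Gamma_X$ at which all labels $p(\hat\alpha(e))$ are positive on $\xi$. Every vertex in the same fibre of $\pi$ has this property, so $\pi$ is an isomorphism.

Thus the $T$-action on $X$ has the signed graph $\Gamma$. The cohomology isomorphisms follow from \eqref{eq:gkm}. They preserve Chern classes, since the equivariant total Chern class takes the value $\prod_{e\in E_u}(1+\alpha(e))$ at $u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
We check $(*)$. If the weights at a fixed point span a space of dimension at least $n-1$, then any five of them span a space of dimension at least four.

In the other case, let $L$ be the integer span of three weights at a fixed point. Their common kernel is an isotropy group, so $\ft^*_\Z/L$ has no $2$-torsion. Hence any three weights at this point are independent modulo $2$. The weights in $L$ therefore map injectively to a subset of $L/2L\cong(\Z/2)^3$ which is disjoint from its translate by any of its elements. Such a subset has at most four elements.
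\end{proof}

\section{Examples}\label{sec:ex}

The first example shows that GKM$_3$ cannot be replaced by GKM$_2$ in Theorem~\ref{thm:C}.

\begin{example}
The flag manifold $SU(3)/T^2$ is a non-negatively curved, rationally elliptic, complex GKM$_2$ manifold satisfying $(*)$. It has $b_2=2$, and the only quadratic relation in its cohomology is $x^2+xy+y^2=0$, which is irreducible over $\Q$. A Hermitian Bott tower of the same dimension with $b_2=2$ is a $\C P^2$-bundle over $\C P^1$ or the projectivisation of a sum of two line bundles over $\C P^2$. In both cases there are non-zero classes of degree two whose product vanishes. So the rings are not isomorphic.
\end{example}

The second shows that the almost complex structure is essential for our method.

\begin{example}\label{ex:sum}
Let $T^3$ act on $Q_4=SO(6)/(SO(2)\times SO(4))$ and on $\mathbb HP^2$ as a maximal torus. At the base points of both spaces the weights are $x_0\pm x_1$ and $x_0\pm x_2$, up to sign. So we can form the equivariant connected sum $M=Q_4\#\mathbb HP^2$. It is a simply connected GKM$_3$ manifold satisfying $(*)$.

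The pairs $x_0\pm x_i$ span squares in $Q_4$ and biangles in $\mathbb HP^2$. All other pairs span triangles in both spaces. Hence the six $2$-faces through the neck of $M$ are squares, and the graph of $M$ is small.

On the other hand, $b_2(M)=1$ and $b_4(M)=3$, so $H^*(M)$ needs generators of degrees $2$, $4$ and $4$. For a rationally elliptic space, the degrees of the even generators of the minimal model add up to at most the dimension \cite[Theorem 32.6]{FHT}. Therefore $M$ is not rationally elliptic. The Bott conjecture predicts that $M$ has no invariant metric of non-negative curvature, but Lemma~\ref{lem:small} cannot detect this.
\end{example}

\end{document}
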